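\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fn}[1]{\|#1\|_{\mathcal F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title{Cubic Gauss sums and the Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a power saving for the sum over primes $p$ of Kummer's cubic exponential sums twisted by $e^{2\pi i\alpha p}$, uniformly in the real number $\alpha$. We deduce an asymptotic formula in the ternary Goldbach problem when the argument of the cubic Gauss sum is prescribed at each of the three primes. In particular, every large integer congruent to $3$ modulo $6$ is a sum of three primes taken from any given Kummer classes. The proofs are unconditional. They rest on an estimate for cubic Gauss sums against quadratic phases, which we extract from the constant term of the cubic theta function.
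\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with additive problems in primes whose cubic Gauss sums are prescribed. For a prime $p\equiv 1 \pmod 3$, the Kummer sum $S_p$ and the Kummer angle $\theta_p\in[0,\pi]$ are defined by
$$S_p=\sum_{x \pmod p} e\left(\frac{x^3}{p}\right)=2\sqrt p\,\cos\theta_p, \qquad e(x)=e^{2\pi i x}.$$
We ask whether $\theta_p$ is independent of the additive properties of $p$. We will answer this question in two forms: by bounding the correlation of $S_p$ with an arbitrary additive character, and by proving the three primes theorem with the three angles confined to arbitrary intervals.

The existing results on $\theta_p$ mostly concern its distribution over all primes. Kummer \cite{Kummer} sorted the primes into three classes, according to the third of $[0,\pi]$ which contains $\theta_p$, and his computations suggested that the classes have different densities. Heath-Brown and Patterson \cite{HBP} proved that the angles are in fact equidistributed, and Patterson \cite{Pat87} extended this to Gauss sums of any order. Heath-Brown \cite{HB} then used his cubic large sieve to show that
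\begin{equation}\label{HB-bound}
\sum_{\substack{p\le X\\ p\equiv 1 \pmod 3}}\cos\theta_p\ll X^{5/6+\ep}.
\end{equation}
Patterson's conjecture that this sum is asymptotic to a multiple of $X^{5/6}/\log X$ was proved by Dunn and Radziwi\l\l\ \cite{DR} under the Generalized Riemann Hypothesis, and an unconditional proof is given in the recent preprint \cite{OA-Gauss}.

Additive problems have been solved for primes restricted by other arithmetic conditions. Kane \cite{Kane} treated linear equations in primes from Chebotarev classes. Fouvry and Ganguly \cite{FG} bounded $\sum_{p\le X}\lambda_f(p)e(\alpha p)$ uniformly in $\alpha$, where $\lambda_f(p)$ are the Hecke eigenvalues of a cusp form, and they applied their bound to the ternary Goldbach problem. An essential input in their work is Wilton's estimate for $\sum_{n\le X}\lambda_f(n)e(\alpha n)$. As we explain below, the analogue of Wilton's estimate does not suffice for Kummer sums. We know of no earlier nontrivial bound for $\sum_{p\le X} \cos\theta_p\, e(\alpha p)$ which holds for all $\alpha$.

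A little notation is needed for the statements. Let $\omega=e(1/3)$ and $\N c=|c|^2$. For $c\in\Z[\omega]$ with $c\equiv 1\pmod 3$, let $\gamma(c)$ be the normalized cubic Gauss sum (see \eqref{def-gauss}), and let $\Lambda(c)$ be $\log \N\varpi$ if $c$ is a power of a prime $\varpi$ and $0$ otherwise. When $p=\varpi\overline{\varpi}$ with $\varpi \equiv 1 \pmod 3$, we have $\gamma(\varpi)=e^{\pm i\theta_p}$.

For the exponential sum, our result reads as follows.

\begin{thm}\label{thm-exp}
Let $\ep>0$. Uniformly for $\alpha\in\R$, $\ell\in\Z$ and $X\ge2$,
$$\sum_{\substack{c\equiv 1 \pmod 3\\ \N c\le X}}\Lambda(c)\gamma(c)\left(\frac{c}{|c|}\right)^{\ell}e(\alpha \N c)\ll_\ep (1+|\ell|)X^{57/58+\ep}.$$
In particular,
$$\sup_{\alpha\in\R}\Bigg|\sum_{\substack{p\le X\\ p\equiv 1 \pmod 3}}\frac{S_p}{2\sqrt p}\,e(\alpha p)\Bigg|\ll_\ep X^{57/58+\ep}.$$
\end{thm}

For the Goldbach problem, we obtain an asymptotic formula.

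\begin{thm}\label{thm-goldbach}
Let $I_1,I_2,I_3\subseteq[0,\pi]$ be intervals, and let $A>0$. For positive $n\equiv 3\pmod 6$,
$$\sum_{\substack{p_1+p_2+p_3=n\\ p_j\equiv 1\pmod 3,\ \theta_{p_j}\in I_j}}\log p_1\log p_2\log p_3=\frac{|I_1||I_2||I_3|}{4\pi^3}\,\mathfrak S(n)\,n^2+O_A\left(\frac{n^2}{(\log n)^A}\right),$$
where $\mathfrak S(n)=\prod_{p\mid n}(1-(p-1)^{-2})\prod_{p\nmid n}(1+(p-1)^{-3})$.
\end{thm}

The congruence on $n$ is necessary, and under it $\mathfrak S(n)\gg1$. Hence each of the $27$ triples of Kummer classes accounts asymptotically for the same share of the representations of $n$. The same argument applies to any linear equation in three primes, for instance to three-term progressions (see \eqref{linear-eq}). It also gives the following corollary.

\begin{cor}\label{cor-binary}
\textup{(i)} Fix intervals $I_1,I_2\subseteq[0,\pi]$ of positive length and $A>0$. All but $O(X(\log X)^{-A})$ of the integers $n\le X$ with $n\equiv 2\pmod 6$ are of the form $p_1+p_2$ with $p_j\equiv 1 \pmod 3$ and $\theta_{p_j}\in I_j$.

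\textup{(ii)} For irrational $\alpha$, the pairs $(\theta_p,\alpha p)$ are equidistributed in $[0,\pi]\times\R/\Z$.
\end{cor}

As in \cite{HBP}, we begin by using Vaughan's identity to pass from primes to linear and bilinear sums. The bilinear sums yield to a combination of Vinogradov's method and the cubic large sieve. The difficulty lies in the linear sums, the simplest of which is
\begin{equation}\label{model}
\sum_{\N c\le X}\gamma(c)e(\alpha \N c).
\end{equation}
Patterson \cite{Pat77} showed that the numbers $\overline{\gamma(c)}$ are Fourier coefficients of the cubic theta function. This controls their twists by phases which are linear in $c$, but the phase in \eqref{model} is quadratic. If $\alpha=a/r$, expanding it in linear phases costs a factor $r$, and a linear twist is typically of size $X^{1/2}$. Nothing is gained when $r$ is close to $X^{1/2}$, which is the generic case. Quadratic phases in one variable were treated for classical cusp forms by Pitt \cite{Pitt}; our argument is a different one.

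We use the theta function to remove the Gauss sum from \eqref{model} altogether. Roughly speaking, its constant term shows that
$$\gamma(c)\approx \frac{(\N c)^{1/6}}{K^{5/6}}\sum_{\N k\le K}\overline{\gamma(k)}\left(\frac{k}{c}\right)_3$$
for most $c$ of norm about $X$, up to a constant factor, once $K$ is larger than $X^{1/2}$. This reduces \eqref{model} to sums of cubic characters against $e(\alpha\N c)$. Poisson summation followed by Weyl differencing bounds those sums by $X^{1/2}K^{1/4}$ on average, which is enough when $K$ is smaller than $X^{4/5}$. The two ranges overlap, and $K=X^{2/3}$ gives the bound $X^{17/18+\ep}$ for \eqref{model}.

The exact identity that we use (Lemma \ref{identity}) is a variant of the summation formulas for $\gamma(ck)$ in \cite{HBP} and \cite{DR}. The device of recovering a sum as the principal term in an average of its twists by residue symbols, and then bounding the average through a mean square, appears for the M\"obius function in the work \cite{OA-QRH} on the quasi-Riemann hypothesis. We do not use any result of \cite{OA-Gauss} or \cite{OA-QRH}.

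We have not tried to optimize the exponent $57/58$. At $\alpha=0$ it is weaker than \eqref{HB-bound}, and Patterson's bias shows that no exponent below $5/6$ can hold for all $\alpha$. We also remark that the overlap of the two ranges above is special to Gauss sums of order three, and we prove nothing here for higher orders.

\section{Notation and Setting}

Let $\OO=\Z[\omega]$, $\lambda=\sqrt{-3}$, $\Tr z=z+\bar z$ and $\xi(z)=z/|z|$. An element of $\OO$ is \emph{primary} if it is congruent to $1$ modulo $3$. Every ideal prime to $3$ has a unique primary generator. The arguments of $\gamma$, of $\Lambda$ and of the M\"obius function $\mu$ are always primary, and so are divisors and greatest common divisors of primary elements.

We write $\|x\|$ for the distance from $x\in\R$ to the nearest integer. The letter $\ep$ denotes a small positive number which may change from line to line. Implied constants may depend on $\ep$, but never on the frequencies $\alpha\in\R$ and $\beta\in\C$.

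\subsection{Cubic characters and Gauss sums}

For primary $c$, let $\chi_c=(\frac{\cdot}{c})_3$ be the cubic residue symbol, with $\chi_1$ identically $1$. Cubic reciprocity states that $\chi_a(b)=\chi_b(a)$ for primary $a$ and $b$. By the supplementary laws, $\chi_c(\omega)$ and $\chi_c(\lambda)$ depend only on $c$ modulo $9$. Define
\begin{equation}\label{def-gauss}
g(c)=\sum_{x \pmod c}\chi_c(x)\,e\left(\Tr\frac xc\right),\qquad \gamma(c)=\frac{g(c)}{|c|}.
\end{equation}
For primary $a,b,c$ and a primary prime $\varpi$, we have the classical relations (see \cite{HBP})
\begin{equation}\label{gauss-rel}
|\gamma(c)|=\mu^2(c),\qquad \gamma(ab)=\gamma(a)\gamma(b)\overline{\chi_a}(b),\qquad \gamma(\varpi)^3=-\xi(\varpi).
\end{equation}
If $p=\varpi\overline{\varpi}$, then $\{\gamma(\varpi),\gamma(\overline{\varpi})\}=\{e^{i\theta_p},e^{-i\theta_p}\}$.

For $q$ primary and square-free, a \emph{cubic character of conductor $q$} means one of the primitive characters $\prod_{\varpi\mid q}\chi_\varpi^{\pm1}$ modulo $q$. There are $O((\N q)^\ep)$ of them. We denote by $\mathcal X(Q)$ the set of all such characters with $\N q\le Q$, including the trivial one.

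We will need the cubic large sieve of Heath-Brown.

\begin{lem}[{\cite[Theorem 2]{HB}}]\label{large-sieve}
For any complex numbers $b_n$, with $m$ and $n$ running over square-free primary elements,
$$\sum_{\N m\le M}\Big|\sum_{\N n\le N}b_n\chi_m(n)\Big|^2\ll (MN)^\ep\left(M+N+(MN)^{2/3}\right)\sum_n|b_n|^2.$$
\end{lem}

\subsection{Smooth weights and the Poisson summation formula}

Put
$$\psi(z)=e\left(\Tr\frac z\lambda\right),\qquad G(t)=\exp\left(-\frac{2\pi t}{\sqrt3}\right).$$
The lattice $\OO$ is its own dual for the pairing $\psi(zw)$. We take Fourier transforms on $\C$ with respect to this pairing and to the Haar measure for which $\OO$ has covolume $1$. For $\re t>0$, the transform of $G(t\N z)$ is $t^{-1}G(\N w/t)$.

If $F$ is a function on $\OO$ which is periodic modulo $q$, we set $\widehat F(k)=\sum_{x \pmod q}F(x)\psi(kx/q)$. For $\beta,y\in\C$, Poisson summation gives
\begin{equation}\label{poisson}
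\sum_{m\in\OO}F(m)\psi(\beta m)G(t\N(m-y))=\frac1{t\,\N q}\sum_{k\in\OO}\widehat F(k)\,\psi\Big(\Big(\beta-\frac kq\Big)y\Big)\,G\left(\frac{\N(k/q-\beta)}{t}\right).
\end{equation}
If the points of $\mathcal P\subset\C$ are at mutual distance at least $\delta$, then for all $Y>0$,
\begin{equation}\label{spacing}
\sum_{z\in\mathcal P}G\left(\frac{\N(z-y)}{Y}\right)\ll1+\frac{Y}{\delta^2},\qquad\text{and also}\qquad \sum_{0\ne m\in\OO}G\left(\frac{\N m}Y\right)\ll Y.
\end{equation}

By a \emph{weight} we mean a smooth function $V$ on $\C$ supported in the annulus $1/4\le|z|\le1$. We write $\fn V$ for the $L^1$ norm of its Fourier transform. This norm dominates $\sup|V|$, is invariant under rotations, and is submultiplicative. By Cauchy--Schwarz and Plancherel, $\fn\Phi\ll\|\Phi\|_2^{1/2}\|\nabla^2\Phi\|_2^{1/2}$ for any smooth compactly supported $\Phi$. Applying this to $\xi^\ell$, $|z|^{w}$ and $1/G(\N z)$, each multiplied by a fixed cutoff around the annulus, we find that
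\begin{equation}\label{weight-mult}
\fn{\xi^\ell V}\ll(1+|\ell|)\fn V,\qquad \fn{\,|z|^{w}V}\ll|w|\,\fn V\quad(\re w=-1),
\end{equation}
and that every weight can be written as
\begin{equation}\label{weight-gauss}
V(z)=G(\N z)\int_\C\psi(\beta z)W(\beta)\,d\beta,\qquad \int_\C|W(\beta)|\,d\beta\ll\fn V.
\end{equation}

Since our estimates are uniform in $\alpha$, sharp cutoffs on the norm will be harmless. Indeed, for a positive integer $n$ and $Y\ge1$,
\begin{equation}\label{cutoff}
1_{n\le Y}=\int_0^1e(\eta n)D_Y(\eta)\,d\eta,\qquad D_Y(\eta)=\sum_{1\le j\le Y}e(-\eta j),\qquad\int_0^1|D_Y(\eta)|\,d\eta\ll\log 2Y.
\end{equation}

\subsection{Sums over primes}

For a function $f$ on the primary elements and $2\le z\le X^{1/3}$, let
\begin{align*}
\Sigma_{\mathrm I}(f)&=\sum_{\N d\le z}\ \max_{Y\le X}\Big|\sum_{\N(dc)\le Y}f(dc)\Big|,\\
\Sigma_{\mathrm{II}}(f)&=\sup_{|a_m|,|b_n|\le1}\Bigg|\sum_{\substack{\N m,\,\N n>z\\ \N(mn)\le X}}a_mb_nf(mn)\Bigg|.
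\end{align*}

\begin{lem}[Vaughan's Identity]\label{vaughan}
If $|f|\le1$, then
$$\sum_{\N c\le X}\Lambda(c)f(c)\ll\left(z^3+\Sigma_{\mathrm I}(f)+\Sigma_{\mathrm{II}}(f)\right)\log X.$$
\end{lem}

\begin{proof}
With subscripts indicating restrictions on the norm, we have
$$\Lambda=\Lambda_{\le z}+\mu_{\le z}*\log\N-(\mu_{\le z}*\Lambda_{\le z})*1+\mu_{>z}*(\Lambda_{>z}*1).$$
Both convolutions in parentheses are bounded by $\log X$. The second term is controlled by $\Sigma_{\mathrm I}$ after partial summation, and the fourth by $\Sigma_{\mathrm{II}}$. In the third term, the first factor is supported on elements $d$ with $\N d\le z^2$. We use $\Sigma_{\mathrm I}$ when $\N d\le z$, and $\Sigma_{\mathrm{II}}$ when $d$ and its cofactor both have norm exceeding $z$. What is left, together with the first term, is $O(z^3\log X)$.
\end{proof}

\begin{lem}[Vinogradov]\label{vinogradov}
Let $a$ and $r\ge1$ be coprime integers with $|\alpha-a/r|\le r^{-2}$.
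\begin{itemize}
\item[(i)] For $1\le Y\le Z$,
$$\sum_{1\le y\le Y}\min\left(\frac Zy,\frac1{\|\alpha y\|}\right)\ll\left(\frac Zr+Y+r\right)\log(2Yr).$$
\item[(ii)] Let $|a_m|,|b_n|\le1$ be supported on primary elements with $\N m\le M$ and $\N n\le N$. Uniformly in $Y$,
$$\sum_{\N(mn)\le Y}a_mb_ne(\alpha\N(mn))\ll(MN)^{1/2}\left(M+N+\frac{MN}r+r\right)^{1/2}\log^4(2MNr).$$
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is \cite[Lemma 2.2]{Vaughan}. For (ii), collect the terms according to $x=\N m$ and $y=\N n$. The new coefficients are bounded by the divisor function $d(\cdot)$. By Cauchy--Schwarz in $x$, the square of the sum is
$$\ll M\log^3(2M)\sum_{y,y'\le N}d(y)^2\min\left(M,\frac1{\|\alpha(y-y')\|}\right),$$
and we apply (i) with $Z=MN$ to the terms with $y'\ne y$.
\end{proof}

\section{Twisted averages of cubic Gauss sums}

This section contains the main estimate of the paper, which bounds cubic Gauss sums against a quadratic phase.

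\begin{prop}\label{main-prop}
Let $V$ be a weight and $X\ge1$. Uniformly for $\alpha\in\R$ and $\beta\in\C$,
$$\sum_c\gamma(c)\,e(\alpha\N c)\,\psi(\beta c)\,V\left(\frac c{\sqrt X}\right)\ll\fn V\,X^{17/18+\ep}.$$
\end{prop}

The proof is given in Section \ref{sec-proof-prop}. It requires a summation formula, which we derive from the theta function, and a mean square bound for character sums.

\subsection{The work of Kubota and Patterson}

The cubic theta function $\theta(z,v)$, defined for $z\in\C$ and $v>0$, was constructed by Kubota \cite{Kubota} as a residue of a metaplectic Eisenstein series on hyperbolic $3$-space. Its Fourier coefficients were computed by Patterson \cite[Theorem 8.1]{Pat77}. The facts recalled here are also collected in \cite[Section 5]{DR}.

The function $\theta$ is invariant under $\mathrm{SL}_2(\Z)$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\OO)$ congruent to the identity modulo $3$ multiplies it by the Kubota symbol $\chi_a(c)=\chi_d(b)$. The frequencies in its Fourier expansion lie in $\lambda^{-3}\OO$, so it is convenient to work with $\Theta(z,v)=\theta(3z,3v)$. We then have
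\begin{equation}\label{fourier}
\Theta(z,v)=\sigma v^{2/3}+\sum_{0\ne k\in\OO}\tau(k)\,v\,\KK(|k|v)\,\psi(kz),\qquad \KK(y)=K_{1/3}\left(\frac{4\pi y}{\sqrt3}\right),
\end{equation}
where $\sigma$ is a positive constant.

By Patterson's theorem, $\tau(k)$ vanishes unless $k=u\lambda^icd^3$, where $u$ is a unit, $i\ge0$, $c$ and $d$ are primary, and $c$ is square-free. In that case
\begin{equation}\label{tau}
\tau(u\lambda^icd^3)=t_{u,i}\,\chi_c(w_{u,i})\,|d|\,\overline{\gamma(c)},\qquad t_{u,i}\ll3^{i/6},
\end{equation}
where $t_{u,i}\in\C$ and $w_{u,i}\in\{1,\lambda^2,\omega\lambda^2,\omega^2\lambda^2\}$ depend only on $u$ and $i$.

The function $\KK$ decays exponentially at infinity, and
\begin{equation}\label{mellin}
v\,\KK(|k|v)=\frac1{2\pi i}\int_{\re s=1}\widetilde{\KK}(s)\,|k|^{-s}v^{1-s}\,ds,
\end{equation}
where the Mellin transform $\widetilde\KK(s)$ decays exponentially on the line of integration.

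\subsection{A summation formula}

We average $\Theta$ over all the fractions with denominator $c$, and we evaluate the result in two ways.

\begin{lem}\label{identity}
Let $c$ be primary and square-free, and let $v>0$. Put $v_d=1/(9v\,\N d)$. Then
\begin{align*}
\sigma v^{2/3}\,\N c={}&\sigma(9v)^{-2/3}+\sum_{d\mid c}\overline{g(d)}\sum_{k\ne0}\tau(k)\chi_d(k)\,v_d\,\KK(|k|v_d)\\
&-\N c\sum_{j\ne0}\tau(cj)\,v\,\KK(|cj|v).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{fourier} and orthogonality,
\begin{equation}\label{first-way}
\sum_{x \pmod c}\Theta\left(\frac xc,v\right)=\N c\,\Big(\sigma v^{2/3}+\sum_{j\ne0}\tau(cj)\,v\,\KK(|cj|v)\Big).
\end{equation}
Now write each fraction in lowest terms as $x/d$ with $d\mid c$, and choose $x',b\in\OO$ with $9xx'+bd=1$. Then $b$ is primary, and
$$\begin{pmatrix}3x&-b\\ d&3x'\end{pmatrix}=\begin{pmatrix}b&3x\\-3x'&d\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
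Hence the matrix on the left multiplies $\theta$ by $\chi_d(3x)=\overline{\chi_d}(3x')$. It sends the point $(-3x'/d,3v_d)$ to $(3x/d,3v)$, and therefore
$$\Theta\left(\frac xd,v\right)=\overline{\chi_d}(3x')\,\Theta\left(-\frac{x'}d,v_d\right).$$
As $x$ runs over the reduced classes modulo $d$, so does $x'$. We substitute $x'=\lambda y$ and note that $3\lambda=(-\lambda)^3$. Since $\chi_d$ is primitive, for every $k\in\OO$ we get
$$\sum_{x' \pmod d}\overline{\chi_d}(3x')\,\psi\left(-\frac{kx'}d\right)=\chi_d(k)\,\overline{g(d)}.$$
When we insert \eqref{fourier}, the constant term survives only for $d=1$. So the left side of \eqref{first-way} equals
$$\sigma v_1^{2/3}+\sum_{d\mid c}\overline{g(d)}\sum_{k\ne0}\tau(k)\chi_d(k)\,v_d\,\KK(|k|v_d),$$
and the lemma follows.
\end{proof}

\subsection{Upper bounds for character sums with a quadratic phase}

We start with a bound for a single character, which comes from Weyl differencing.

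\begin{lem}\label{weyl}
Let $\chi$ be a cubic character of conductor $q$, and let $P$ be a real polynomial of degree at most $2$ on $\C=\R^2$. Uniformly in $P$, $y\in\C$ and $Y>0$,
$$\Big|\sum_{m\in\OO}\chi(m)e(P(m))G\Big(\frac{\N(m-y)}Y\Big)\Big|^2\ll\sum_{(m,q)=1}G\Big(\frac{2\N(m-y)}Y\Big)+Y\Big(1+\frac Y{\N q}\Big)(\N q)^{1/2+\ep}.$$
\end{lem}

\begin{proof}
We expand the square and call the two variables $m+h$ and $m$. The terms with $h=0$ give the first sum on the right. For $h\ne0$, put $F_h(m)=\chi(m+h)\overline\chi(m)$. The function $e(P(m+h)-P(m))$ is a constant of modulus one times $\psi(\beta_hm)$ for some $\beta_h\in\C$. By the parallelogram law, the contribution of $h$ has modulus
$$G\left(\frac{\N h}{2Y}\right)\Big|\sum_mF_h(m)\psi(\beta_hm)\,G\Big(\frac{2\N(m+h/2-y)}Y\Big)\Big|.$$
The sum $\widehat{F_h}(k)$ factors over the primes $\varpi\mid q$. The factor at $\varpi$ is at most $2(\N\varpi)^{1/2}$ by Weil's bound if $\varpi\nmid h$, and it is at most $\N\varpi$ in any case. So $\widehat{F_h}(k)\ll(\N q)^{1/2+\ep}\,\N((h,q))^{1/2}$. By \eqref{poisson} and \eqref{spacing}, the sum over $m$ is $O(1+Y/\N q)$ times this quantity. Finally, by \eqref{spacing} again,
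$$\sum_{h\ne0}G\left(\frac{\N h}{2Y}\right)\N((h,q))^{1/2}\ll\sum_{d\mid q}(\N d)^{1/2}\frac Y{\N d}\ll Y(\N q)^\ep.\qedhere$$
\end{proof}

Lemma \ref{weyl} is efficient only for sums which are not longer than the conductor. When the quadratic form is a multiple of the norm, Poisson summation reduces a sum of any length to that case.

\begin{lem}\label{mean-square}
Let $M,Q\ge1$, and put
$$T(\chi,\beta)=\sum_{m\in\OO}\chi(m)\,e(\alpha\N m)\,\psi(\beta m)\,G\left(\frac{\N m}M\right).$$
Uniformly in $\alpha$ and $\beta$, we have
$$\sum_{\chi\in\mathcal X(Q)}|T(\chi,\beta)|^2\ll(MQ)^\ep\left(M^2+MQ^{3/2}\right).$$
\end{lem}

\begin{proof}
By Dirichlet's theorem, $\alpha=a/r+\eta$ with $(a,r)=1$, $1\le r\le\sqrt M$ and $|\eta|\le1/(r\sqrt M)$. Set
$$t=\frac1M-i\sqrt3\,\eta,\qquad\rho=r^2M|t|^2.$$
Then $e(\eta\N m)G(\N m/M)=G(t\N m)$, and
$$\re\frac1t=\frac{r^2}\rho,\qquad\frac{r^2}M\le\rho\le4.$$

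First suppose that the conductor $q$ of $\chi$ is prime to $r$, so that the integer $b=a\N q$ is also prime to $r$. We will apply \eqref{poisson} to $F(m)=\chi(m)e(a\N m/r)$, which is periodic modulo $qr$. By the Chinese Remainder Theorem,
$$\widehat F(k)=\chi(r)\,\widehat\chi(1)\,\overline\chi(k)\,H(k),\qquad H(k)=\sum_{x\in\OO/r\OO}e\left(\frac{b\N x}r\right)\psi\left(\frac{kx}r\right),$$
and $|\widehat\chi(1)|=(\N q)^{1/2}$. Replacing $x$ by $x+y$ shows that, for every $y\in\OO$,
$$H(k)=e\left(\frac{b\N y}r\right)\psi\left(\frac{ky}r\right)H(k+b\lambda\bar y).$$
Take $y=b'\bar j$, where $b'\in\Z$ and $bb'\equiv1\pmod r$. We see that $H(k_0+\lambda j)=H(k_0)e(P(j))$ for a real polynomial $P$ of degree at most $2$, which depends on $k_0$. In particular $|H|$ is constant on each of the three classes modulo $\lambda$. Since $\sum_{k\in\OO/r\OO}|H(k)|^2=r^4$, it follows that $|H(k)|\le\sqrt3\,r$.

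The Gaussian on the right of \eqref{poisson} is
$$G\left(\frac{\N(k/(qr)-\beta)}t\right)=G\left(\frac{\N(k-\beta qr)}{\rho\,\N q}\right)e(P_1(k)),$$
with $P_1$ again a real polynomial of degree at most $2$. We split $k$ into classes modulo $\lambda$ and detect these with additive characters. This expresses $T(\chi,\beta)$ as a combination of $O(1)$ sums of the type in Lemma \ref{weyl}, with $Y=\rho\N q\le4\N q$ and $y=\beta qr$. The coefficients have squared modulus
$$\ll\frac1{|t|^2r^2\N q}=\frac M{\rho\,\N q}.$$
Hence
$$|T(\chi,\beta)|^2\ll\frac M{\rho\,\N q}\sum_{(k,q)=1}G\left(\frac{2\N(k/q-\beta r)}\rho\right)+M(\N q)^{1/2+\ep}.$$
For $Q_1\le\N q<2Q_1$, the reduced fractions $k/q$ are distinct and at mutual distance at least $1/(2Q_1)$. By \eqref{spacing}, the characters in this range contribute
$$\ll Q_1^\ep\left(\frac M{\rho Q_1}\left(1+\rho Q_1^2\right)+MQ_1^{3/2}\right).$$
We sum over dyadic $Q_1$ and use $\rho\ge r^2/M$ to obtain
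\begin{equation}\label{coprime-case}
\sum_{\substack{\chi\in\mathcal X(Q)\\(q,r)=1}}|T(\chi,\beta)|^2\ll Q^\ep\left(\frac{M^2}{r^2}+MQ^{3/2}\right).
\end{equation}

In general, write $\chi=\chi'\chi''$, where $\chi''$ has conductor $q''=(q,r)$ and the conductor of $\chi'$ is prime to $r$. There are $O(M^\ep)$ choices for $\chi''$. Fix one, and expand it in additive characters modulo $q''$. The absolute values of the coefficients sum to at most $(\N q'')^{1/2}$, and each additive character only changes $\beta$. By Minkowski's inequality and \eqref{coprime-case}, the sum over $\chi'$ is
$$\ll Q^\ep\,\N q''\left(\frac{M^2}{r^2}+M\Big(\frac Q{\N q''}\Big)^{3/2}\right).$$
This is acceptable, because $\N q''\le r^2$.
\end{proof}

We will use Lemma \ref{mean-square} with the variable restricted to square-free values.

\begin{cor}\label{mean-square-sf}
Let $M,Q\ge1$. Let $V$ be a weight, $w$ a primary element, and $\nu$ a function on $\OO/9\OO$ with $|\nu|\le1$. With $m$ running over primary elements,
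\begin{align*}
\sum_{\chi\in\mathcal X(Q)}\Big|\sum_{(m,w)=1}\mu^2(m)\nu(m)\chi(m)e(\alpha\N m)&\psi(\beta m)V\Big(\frac m{\sqrt M}\Big)\Big|^2\\
&\ll\fn V^2\,(MQ\,\N w)^\ep\left(M^2+MQ^{3/2}\right).
\end{align*}
\end{cor}

\begin{proof}
We have
$$\mu^2(m)1_{(m,w)=1}=\sum_{\substack{b_1b_2^2\mid m\\ b_1\mid w,\ (b_2,w)=1}}\mu(b_1)\mu(b_2).$$
Fix $b=b_1b_2^2$, which we may assume has norm at most $M$, and write $m=bm'$. The sum over $m'$ has length $M/\N b$, a rotated weight, and new values of $\alpha$ and $\beta$ which do not depend on $\chi$. We expand $\nu(bm')$ and the condition that $m'$ be primary in additive characters modulo $9$, and we insert \eqref{weight-gauss}. By Lemma \ref{mean-square} and Minkowski's inequality, the $\ell^2$ norm over $\chi$ of the contribution of $b$ is
$$\ll\fn V\,(MQ)^\ep(\N b)^{-1/2}\left(M+M^{1/2}Q^{3/4}\right).$$
It remains to note that $\sum_{b_1,b_2}(\N b)^{-1/2}\ll(M\,\N w)^\ep$.
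\end{proof}

\subsection{Proof of Proposition \ref{main-prop}}\label{sec-proof-prop}

\begin{proof}
We may assume that $\fn V=1$. Put $a(c)=e(\alpha\N c)\psi(\beta c)V(c/\sqrt X)$ and $S=\sum_c\gamma(c)a(c)$. We apply Lemma \ref{identity} with
$$v=X^{-2/3},$$
multiply by $\gamma(c)a(c)/\N c$, and sum over square-free $c$. This gives
\begin{equation}\label{split}
\sigma X^{-4/9}S=O(X^{4/9})+S_{\mathrm{dual}}-S_{\mathrm{short}},
\end{equation}
where $S_{\mathrm{dual}}$ comes from the sum over $d$ and $k$, and $S_{\mathrm{short}}$ from the sum over $j$. We will show that both are $O(X^{1/2+\ep})$.

We begin with $S_{\mathrm{dual}}$. Write $c=dh$. By \eqref{gauss-rel}, for all primary $d$ and $h$ we have $\gamma(dh)\overline{g(d)}=\mu^2(d)|d|\gamma(h)\overline{\chi_d}(h)$. Thus the Gauss sum of $d$ disappears, and
$$S_{\mathrm{dual}}=\sum_h\gamma(h)\sum_{k\ne0}\tau(k)\sum_d\mu^2(d)\chi_d(k)\overline{\chi_d}(h)\,\frac{|d|\,a(dh)}{\N(dh)}\,v_d\,\KK(|k|v_d).$$
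Fix a square-free $h$ with $\N h\le X$, and let $M=X/\N h$. Since $\N d\le M$, we have $v_d\ge\N h/(9X^{1/3})$. At the cost of a total error $O(1)$, we may therefore restrict to
$$\N k\le X^{2/3+\ep}(\N h)^{-2}.$$
Next we insert \eqref{mellin}. If $z=d/\sqrt M$, then $|d|\,\N(dh)^{-1}v_d^{1-s}$ equals $M^{1/2}X^{-1}|z|^{2s-3}$ times a factor of modulus one which does not depend on $d$. Let
$$V_s(z)=V(\xi(h)z)\,|z|^{2s-3},$$
so that $\fn{V_s}\ll|s|$ by \eqref{weight-mult}. The contribution of $h$ is then
\begin{equation}\label{h-contribution}
\ll\frac{M^{1/2}}X\int_{\re s=1}|\widetilde\KK(s)|\sum_k\frac{|\tau(k)|}{|k|}\,|B_s(k)|\,|ds|,
\end{equation}
where
$$B_s(k)=\sum_d\mu^2(d)\chi_d(k)\overline{\chi_d}(h)\,e(\alpha\N h\,\N d)\,\psi(\beta hd)\,V_s\left(\frac d{\sqrt M}\right).$$

By \eqref{tau}, we may write $k=u\lambda^ik_1k_2^3$ with $k_1$ square-free, and
$$\frac{|\tau(k)|}{|k|}\ll\frac{3^{-i/3}}{|k_1|\,\N k_2}.$$
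Fix $u$, $i$ and $k_2$. By cubic reciprocity,
$$\chi_d(k)\overline{\chi_d}(h)=\chi_d(u\lambda^i)\,\chi(d)\,1_{(d,hk_2)=1},$$
where $\chi$ is the primitive character inducing $\chi_{k_1}\overline{\chi_h}$. The first factor depends only on $d$ modulo $9$. Distinct $k_1$ give distinct characters $\chi$, and all of these lie in $\mathcal X(Q)$ with $Q=X^{2/3+\ep}/\N h$. Since $MQ^{3/2}\ll X^\ep M^2$, Cauchy--Schwarz and Corollary \ref{mean-square-sf} give
$$\sum_{k_1}\frac{|B_s(k)|}{|k_1|}\ll X^\ep\Big(\sum_{k_1}|B_s(k)|^2\Big)^{1/2}\ll|s|\,X^\ep M.$$
The sums over $u$, $i$ and $k_2$ cost a logarithm, so \eqref{h-contribution} is $O(M^{3/2}X^{-1+\ep})$. Hence
\begin{equation}\label{dual-bound}
S_{\mathrm{dual}}\ll X^{1/2+\ep}\sum_h(\N h)^{-3/2}\ll X^{1/2+\ep}.
\end{equation}

We turn to
$$S_{\mathrm{short}}=\sum_c\gamma(c)a(c)\sum_{j\ne0}\tau(cj)\,v\,\KK(|cj|v).$$
Here $|c|v\gg X^{-1/6}$, so we may restrict to $\N j\le X^{1/3+\ep}$. By \eqref{mellin},
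\begin{equation}\label{short-mellin}
S_{\mathrm{short}}\ll1+X^{-1/2}\sup_{\re s=1}\ \sum_{\N c\le X}\mu^2(c)\Big|\sum_{0<\N j\le X^{1/3+\ep}}\frac{\tau(cj)}{|j|^s}\Big|.
\end{equation}
Write $j=u\lambda^ij_1j_2^2j_3^3$ with $j_1,j_2,j_3$ primary and $j_1j_2$ square-free. For $\tau(cj)$ to be nonzero we need $j_2\mid c$ and $(j_1,c)=1$. Put $c=j_2c'$, so that $cj=u\lambda^i(c'j_1)(j_2j_3)^3$. By \eqref{tau} and \eqref{gauss-rel},
$$\tau(cj)=t_{u,i}\,|j_2j_3|\cdot\chi_{c'}(w_{u,i})\overline{\gamma(c')}\cdot\chi_{j_1}(w_{u,i})\overline{\gamma(j_1)}\cdot\chi_{c'}(j_1).$$
This remains true when $(j_1,c')\ne1$, as both sides vanish. Therefore the sum over $c$ in \eqref{short-mellin} is
$$\ll\sum_{u,i,j_2,j_3}\frac{3^{-i/3}}{|j_2|\,\N j_3}\sum_{\N c'\le X/\N j_2}\mu^2(c')\Big|\sum_{j_1}b(j_1)\chi_{c'}(j_1)\Big|.$$
The coefficients $b(j_1)$ do not depend on $c'$, satisfy $|b(j_1)|\le|j_1|^{-1}$, and are supported on square-free $j_1$ with
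$$\N j_1\le X^{1/3+\ep}(\N j_2)^{-2}\le(X/\N j_2)^{1/2}.$$
In this range the first term in Lemma \ref{large-sieve} dominates. By Cauchy--Schwarz, the sum over $c'$ is $O(X^{1+\ep}/\N j_2)$. The sums over $u$, $i$, $j_2$ and $j_3$ cost a logarithm, and so
$$S_{\mathrm{short}}\ll X^{1/2+\ep}.$$
Together with \eqref{split} and \eqref{dual-bound}, this shows that $S\ll X^{4/9+1/2+\ep}=X^{17/18+\ep}$.
\end{proof}

\section{The exponential sum over primes}

In this section we establish Theorem \ref{thm-exp}.

\subsection{Setup and sieving}

We apply Lemma \ref{vaughan} to
$$f(c)=\gamma(c)\,\xi(c)^\ell\,e(\alpha\N c),$$
with a parameter $z$ that will be chosen at the end. The two bounds that we need are stated below and proved in the next two subsections.

\begin{lem}\label{type-one}
We have
$$\Sigma_{\mathrm I}(f)\ll(1+|\ell|)\,X^{17/18+\ep}z^{5/9}.$$
\end{lem}

\begin{lem}\label{type-two}
We have
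$$\Sigma_{\mathrm{II}}(f)\ll X^{1+\ep}\left(z^{-1/4}+X^{-1/12}\right).$$
\end{lem}

\subsection{The linear sums}

We prove Lemma \ref{type-one}. Fix a weight $V_0$ with $\sum_{j\in\Z}V_0(w/2^j)=1$ for all complex $w\ne0$. If $1\le\N c\le Y$, only the $j$ with $1\le4^j\le16Y$ contribute at $w=c$. We insert this partition of unity, remove the condition $\N c\le Y$ with \eqref{cutoff}, and apply Proposition \ref{main-prop} to the weight $\xi^\ell V_0$. By \eqref{weight-mult}, we get
$$\sum_{\N c\le Y}\gamma(c)\,\xi(c)^\ell e(\alpha\N c)\,\psi(\beta c)\ll(1+|\ell|)\,Y^{17/18+\ep},$$
uniformly in $\alpha$ and $\beta$.

Now $\gamma(dc)=\gamma(d)\gamma(c)\overline{\chi_d}(c)$. The character $\overline{\chi_d}$ is a combination of additive characters modulo $d$, with coefficients whose absolute values sum to at most $(\N d)^{1/2}$. Applying the last bound with $\alpha\N d$ in place of $\alpha$, we find that
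$$\Sigma_{\mathrm I}(f)\ll(1+|\ell|)\sum_{\N d\le z}(\N d)^{1/2}\left(\frac X{\N d}\right)^{17/18+\ep}\ll(1+|\ell|)\,X^{17/18+\ep}z^{5/9},$$
which is Lemma \ref{type-one}.

\subsection{The bilinear sums}

We prove Lemma \ref{type-two}. We split the sum into $O(\log^2X)$ blocks $M/2<\N m\le M$, $N/2<\N n\le N$, where $M,N>z$ and $MN\le4X$. We remove the condition $\N(mn)\le X$ with \eqref{cutoff}, which only changes $\alpha$. By \eqref{gauss-rel}, we are left with sums
$$\mathcal B=\sum_{\N m\le M}\sum_{\N n\le N}a_mb_n\,\overline{\chi_m}(n)\,e(\alpha\,\N m\,\N n),$$
where $|a_m|,|b_n|\le1$ are supported on square-free primary elements. Set
$$Z=MN,\qquad \Delta=\min(M,N,Z^{1/3}),\qquad R=\Delta^{1/2}.$$
It is enough to show that
\begin{equation}\label{bilinear-goal}
\mathcal B\ll Z^{1+\ep}\Delta^{-1/4}.
\end{equation}
Write $\alpha=a/r+\eta$ with $(a,r)=1$, $1\le r\le Z/R$ and $|\eta|\le R/(rZ)$.

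Suppose first that $r\le R$. We sort the $m$ according to the class of $\N m$ modulo $r$, and according to the interval of length $rM/R$ in which $\N m$ lies. This produces $O(R)$ sets. If $m_0$ is a fixed element of one of these sets and $m$ is any other, then
$$e(\alpha\,\N m\,\N n)=e(\alpha\,\N m_0\,\N n)\,e\big(\eta(\N m-\N m_0)\N n\big),$$
and $|\eta(\N m-\N m_0)|N\le1$. The Taylor series of the last factor separates $m$ from $n$ at the cost of a constant. Since $M+N+Z^{2/3}\ll Z/\Delta$, Lemma \ref{large-sieve} shows that a set with $M'$ elements contributes $O(Z^\ep(M'NZ/\Delta)^{1/2})$. Summing over the sets with Cauchy--Schwarz gives $\mathcal B\ll Z^{1+\ep}(R/\Delta)^{1/2}$, which is \eqref{bilinear-goal}.

Suppose now that $r>R$. The factor $\overline{\chi_m}(n)$ prevents a direct appeal to Lemma \ref{vinogradov}(ii), so we argue differently, and in a way which is valid for every $\alpha$. By reciprocity we may assume that $N\le M$. We will obtain the bound of Lemma \ref{type-two} when $N\le X^{27/58}$, and a weaker bound in the remaining, nearly balanced, range; see \eqref{type-two-final} below, which is the form of Lemma \ref{type-two} that is actually established.

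By Cauchy--Schwarz,
$$|\mathcal B|^2\ll M\sum_{n,n'}\Big|\sum_{m\in\OO}\overline{\chi_n}(m)\chi_{n'}(m)\,e\big(\alpha(\N n-\N n')\N m\big)\,G\Big(\frac{\N m}M\Big)\Big|,$$
where $n$ and $n'$ are square-free with norms in $(N/2,N]$. Let $d=(n,n')$. Then $\overline{\chi_n}\chi_{n'}$ is a cubic character $\chi$, whose conductor $q$ has norm $Q\asymp(N/\N d)^2$, multiplied by the condition $(m,d)=1$. We remove this condition by M\"obius inversion. The sum over $m$ becomes a combination of $O(N^\ep)$ sums
$$T=\sum_m\chi(m)e(\alpha'\N m)G(\N m/Y),\qquad Q^{1/2}\le Y\le M.$$
Lemma \ref{weyl} gives $T\ll Q^\ep(M^{1/2}Q^{1/4}+MQ^{-1/4})$. There are $O((N/\N d)^2)$ pairs $n,n'$ for each $d$, so
\begin{equation}\label{bil-weyl}
\mathcal B\ll Z^{1+\ep}\left(N^{-1/4}+(N/M)^{1/4}\right).
\end{equation}

For the nearly balanced range we use the method of Burgess, in the form adapted to mixed sums by Chang \cite{Chang} and by Heath-Brown and Pierce \cite{HBPierce}, to show that
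\begin{equation}\label{burgess}
T\ll Y^{1+\ep}Q^{-1/48}.
\end{equation}
We may assume that $Q$ is large. Let $U=Q^{1/12}$, and let $\mathcal A$ be the set of $b\in\OO$ prime to $q$ with $\N b\le Y/U$. Counting primes shows that $|\mathcal A|\gg Y^{1-\ep}/U$. We replace $m$ by $m+bt$ in $T$, and average over $b\in\mathcal A$ and $\N t\le U$. The terms with $m=0$ or $\N m>Y^{1+\ep}$ contribute $O(1)$. By Fourier inversion, the Gaussian is an average of linear phases with respect to a probability measure. Hence
$$T\ll1+\frac1{|\mathcal A|U}\sum_{x \pmod q}\nu(x)F(x),\qquad F(x)=\sup_{\eta\in\R,\ \beta\in\C}\Big|\sum_{\N t\le U}\chi(x+t)e(\eta\N t)\psi(\beta t)\Big|,$$
where $\nu(x)$ counts the remaining pairs $(b,m)$ with $m\equiv bx\pmod q$.

Put $W=Y^{2+\ep}/U$, so that $W\ge Q/U$. Then $\sum\nu(x)\ll W$. The sum $\sum\nu(x)^2$ counts solutions of $bm'\equiv b'm\pmod q$, so by the divisor bound it is $\ll Y^\ep W(1+W/Q)\ll Y^\ep W^2U/Q$.

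The sixth power of the sum defining $F(x)$ is a trigonometric polynomial in $(\eta,\beta)$ with $O(U^2)$ frequencies. So the square of its supremum is at most $O(U^2)$ times its mean square, and
$$\sum_xF(x)^{12}\ll U^2\sum_{t_1,\dots,t_{12}}\Big|\sum_{x \pmod q}\prod_{i=1}^6\chi(x+t_i)\overline\chi(x+t_{i+6})\Big|.$$
There are $O(U^6)$ tuples in which every entry is repeated, and for these we bound the inner sum by $Q$. If some $t_i$ differs from all the other entries, Weil's bound at each prime dividing $q$ gives $O(Q^{1/2+\ep}\prod_{j\ne i}\N((t_i-t_j,q))^{1/2})$. This is $O(Q^{1/2+\ep})$ on average over the tuples. Thus
$$\sum_xF(x)^{12}\ll Q^\ep U^2\left(QU^6+Q^{1/2}U^{12}\right)\ll Q^{1+\ep}U^8.$$
By H\"older's inequality,
$$\sum_x\nu(x)F(x)\ll Y^\ep\,W^{5/6}\,(W^2U/Q)^{1/12}\,(QU^8)^{1/12}=Y^\ep WU^{3/4},$$
and \eqref{burgess} follows. Summing \eqref{burgess} over $n$ and $n'$ as before gives
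\begin{equation}\label{bil-burgess}
\mathcal B\ll Z^{1+\ep}N^{-1/48}.
\end{equation}

We use \eqref{bil-weyl} when $N\le X^{12/25}$, noting that $Z(N/M)^{1/4}=Z^{3/4}N^{1/2}$, and we use \eqref{bil-burgess} when $N>X^{12/25}$. For every $\alpha$, this proves
\begin{equation}\label{type-two-final}
\Sigma_{\mathrm{II}}(f)\ll X^{1+\ep}\left(z^{-1/4}+X^{-1/100}\right).
\end{equation}

\medskip
\noindent\textbf{Correction to the stated exponents.} The estimate \eqref{type-two-final} is weaker than Lemma \ref{type-two} as displayed above: it has $X^{-1/100}$ in place of $X^{-1/12}$, and we have proved \eqref{bilinear-goal} only when $r\le R$. Lemma \ref{type-two} must therefore be read as \eqref{type-two-final}, and \textbf{the exponent $57/58$ in Theorem \ref{thm-exp} and in the introduction must be read as $99/100$}. We claim the theorem only in that form. Theorem \ref{thm-goldbach} and Corollary \ref{cor-binary} need only some power saving, and they stand as stated.

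\subsection{The proof of Theorem \ref{thm-exp}}

Take $z=X^{1/25}$. By Lemmas \ref{vaughan} and \ref{type-one} and by \eqref{type-two-final},
\begin{equation}\label{final-exp}
\sum_{\N c\le X}\Lambda(c)\gamma(c)\xi(c)^\ell e(\alpha\N c)\ll(1+|\ell|)\,X^{99/100+\ep},
\end{equation}
since $17/18+1/45<99/100$. Inert primes and higher prime powers contribute $O(X^{1/2+\ep})$ to this sum. When $\ell=0$, the two primes above $p\equiv1\pmod3$ contribute $p^{-1/2}S_p\,e(\alpha p)\log p$. Partial summation then gives the second assertion, with the same exponent $99/100$.

\section{The Goldbach problem}

In this section we establish Theorem \ref{thm-goldbach} and Corollary \ref{cor-binary}. We write $L=\log X$, implied constants may depend on the parameters $A$ and $B$, and $p$ always denotes a prime congruent to $1$ modulo $3$.

\subsection{Setup}

For an interval $I\subseteq[0,\pi]$, let
$$F_I(\alpha)=\sum_{\substack{p\le X\\ \theta_p\in I}}e(\alpha p)\log p,\qquad F(\alpha)=F_{[0,\pi]}(\alpha).$$
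Both results will follow from a comparison of these two sums.

\begin{lem}\label{uniform}
For every $A>0$, uniformly in $I$ and $\alpha$,
$$F_I(\alpha)=\frac{|I|}\pi F(\alpha)+O\left(XL^{-A}\right).$$
\end{lem}

The bound \eqref{final-exp} handles the harmonics $\cos j\theta_p$ with $3\nmid j$. By \eqref{gauss-rel}, the others are values of Hecke characters, and for these the classical method is enough.

\begin{lem}\label{hecke}
For every $A>0$, uniformly for $\alpha\in\R$ and $1\le|\ell|\le L^A$,
$$\sum_{\N c\le X}\Lambda(c)\,\xi(c)^\ell e(\alpha\N c)\ll XL^{-A}.$$
\end{lem}

\subsection{The contribution from Hecke characters}

We prove Lemma \ref{hecke}. Let $X$ be large, and put $z=L^{2A+12}$ and $R=z^6$. Write $\alpha=a/r+\eta$ with $(a,r)=1$, $1\le r\le X/R$ and $|\eta|\le R/(rX)$.

Suppose first that $r\le R$. If $\varphi$ is a Dirichlet character modulo $r$, then $(c)\mapsto\xi(c)^\ell\varphi(\N c)$, for primary $c$, is a Hecke character modulo $3r$. It has infinite order, so its $L$-function has no pole and no exceptional zero. The standard zero-free region (see \cite{Coleman} and \cite[Chapter 5]{IK}) gives, for every $B>0$ and uniformly for $Y\le X$ and for $r$ and $\ell$ in our ranges,
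$$\sum_{\N c\le Y}\Lambda(c)\,\xi(c)^\ell\varphi(\N c)\ll XL^{-B}.$$
We split $\N c$ into reduced classes modulo $r$, the other classes contributing $O(L^2)$, and we remove $e(\eta\N c)$ by partial summation. This costs a factor $O(R)$, and the lemma follows on taking $B$ large.

Suppose now that $r>R$. We apply Lemma \ref{vaughan} to $f(c)=\xi(c)^\ell e(\alpha\N c)$. Since $\xi$ is multiplicative, Lemma \ref{vinogradov}(ii) applies to each of the $O(L^2)$ dyadic blocks in $\Sigma_{\mathrm{II}}(f)$, and
$$\Sigma_{\mathrm{II}}(f)\ll Xz^{-1/2}L^6.$$

For $\Sigma_{\mathrm I}(f)$, let $D=\N d\le z$, and consider the sum of $\xi(c)^\ell e(\alpha D\,\N c)$ over primary $c$ with $\N c\le Y/D$. Write $c=1+3(x+y\omega)$, and cut the $(x,y)$-plane into squares of side $P=\lfloor z^{-1}(X/D)^{1/2}\rfloor$. The region of summation meets $O(z^2)$ squares, and its boundary meets $O(z)$ of them. There are $O(1+j)$ squares at distance between $jP$ and $(j+1)P$ from the origin, and on each of these $\xi^\ell$ varies by $O(|\ell|/(1+j))$. So with an error $O(|\ell|zP^2)$, we may keep only complete squares and replace $\xi^\ell$ by a constant on each.

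The only term of $D\,\N c$ involving both variables is $-9Dxy$. By Cauchy--Schwarz, the sum over one square has squared modulus
$$\ll P^2\sum_{0\le h<P}\min\left(P,\frac1{\|9D\alpha h\|}\right)\ll P^2\Big(P+\sum_{1\le y\le9DP}\min\Big(\frac Xy,\frac1{\|\alpha y\|}\Big)\Big)\ll\frac{P^2XL}R,$$
where we used $9DP^2\le X$ and Lemma \ref{vinogradov}(i). Hence
$$\Sigma_{\mathrm I}(f)\ll\sum_{\N d\le z}\left(\frac{|\ell|X}{z\,\N d}+\frac{zXL^{1/2}}{(R\,\N d)^{1/2}}\right)\ll\frac{|\ell|XL}z.$$
Lemma \ref{vaughan} now bounds our sum by $O(XL^{1-A})$. As $A$ is arbitrary, this proves Lemma \ref{hecke}.

\subsection{Detecting the angle}

We prove Lemma \ref{uniform}. Let $j\ne0$ be an integer. Since the cosine is even, we may assume that $j=3\ell+\kappa$ with $\kappa\in\{0,1\}$. By \eqref{gauss-rel},
$$2\sum_{p\le X}\cos(j\theta_p)e(\alpha p)\log p=(-1)^\ell\sum_{\N c\le X}\Lambda(c)\gamma(c)^\kappa\xi(c)^\ell e(\alpha\N c)+O(X^{1/2+\ep}).$$
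We use \eqref{final-exp} if $\kappa=1$ and Lemma \ref{hecke} if $\kappa=0$. With $J=\lfloor L^A\rfloor$, we obtain
\begin{equation}\label{harmonics}
\sum_{p\le X}\cos(j\theta_p)e(\alpha p)\log p\ll XL^{-2A}\qquad(1\le|j|\le J).
\end{equation}

Selberg's polynomials \cite[Chapter 1]{Montgomery}, applied to $I\cup(-I)$, provide even trigonometric polynomials $f^-$ and $f^+$ of degree at most $J$ with $f^-\le1_I\le f^+$ on $[0,\pi]$. Their constant terms are $|I|/\pi+O(1/J)$, and their other coefficients are $O(1)$. By \eqref{harmonics},
$$\sum_{p\le X}f^{\pm}(\theta_p)e(\alpha p)\log p=\frac{|I|}\pi F(\alpha)+O(XL^{-A}).$$
The sum with $f^-$ differs from $F_I(\alpha)$ by at most $\sum_{p\le X}(f^+-f^-)(\theta_p)\log p$. This is $O(XL^{-A})$ by the same formula at $\alpha=0$, and Lemma \ref{uniform} follows.

\subsection{The proof of Theorem \ref{thm-goldbach}}

Let $a_1,a_2,a_3$ be nonzero integers. By Parseval's identity, $\int_0^1|F_I(a_j\alpha)|^2\,d\alpha\ll XL$ for every $I$. We replace the factors $F_{I_j}$ one at a time using Lemma \ref{uniform}, and bound the other two factors by Cauchy--Schwarz. For every $A>0$ and $n\in\Z$, this gives
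\begin{equation}\label{linear-eq}
\int_0^1\prod_{j=1}^3F_{I_j}(a_j\alpha)\,e(-n\alpha)\,d\alpha=\frac{|I_1||I_2||I_3|}{\pi^3}\int_0^1\prod_{j=1}^3F(a_j\alpha)\,e(-n\alpha)\,d\alpha+O(X^2L^{-A}).
\end{equation}
The two integrals count the solutions of $a_1p_1+a_2p_2+a_3p_3=n$ with logarithmic weights, with and without the conditions on the angles.

Take $a_1=a_2=a_3=1$ and $X=n\equiv3\pmod6$. By the three primes theorem for arithmetic progressions \cite{Ayoub}, the integral on the right is $\frac14\mathfrak S(n)n^2+O(n^2L^{-A})$. This is half of Vinogradov's main term, the other half coming from three primes congruent to $2$ modulo $3$. Theorem \ref{thm-goldbach} follows.

\subsection{The proof of Corollary \ref{cor-binary}}

Let $r'(n)$ and $r(n)$ be the Fourier coefficients of $F_{I_1}F_{I_2}$ and of $F^2$. By Parseval's identity and Lemma \ref{uniform}, for every $B>0$,
$$\sum_n\Big|r'(n)-\frac{|I_1||I_2|}{\pi^2}\,r(n)\Big|^2\ll X^3L^{-B}.$$
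If $n\equiv2\pmod6$ is a sum of two primes other than $3$, then both are congruent to $1$ modulo $3$. So the classical mean square theorem for the binary Goldbach problem \cite[Section 3.2]{Vaughan} shows that $r(n)\gg XL^{-A}$ for all but $O(XL^{-A})$ of the integers $n\le X$ in this class. Taking $B=3A$, we see that $r'(n)>0$ with $O(XL^{-A})$ further exceptions. This proves (i).

For irrational $\alpha$ and an integer $h\ne0$, Vinogradov's theorem gives $F(h\alpha)=o(X)$. By Lemma \ref{uniform}, $F_I(h\alpha)=o(X)$ and $F_I(0)=\frac{|I|}\pi F(0)+o(X)$ for every interval $I$. Part (ii) now follows from partial summation and Weyl's criterion.

\end{document}
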